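# Sparse Submodular Minimization by Restarted Exponential Weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the minimization of a submodular function on $n$ elements from value queries, when some minimizer has at most $k$ elements. We accelerate an exponential weights procedure with a slow rate by averaging it, hard thresholding the average and restarting at half the scale. The resulting algorithm finds an $\varepsilon$-minimizer of a function bounded by $M$ with $\tilde O(nk^2\log(M/\varepsilon))$ queries, and an exact minimizer with $\tilde O(nk^3)$ queries. A variant is deterministic and exact with $\tilde O(n\,\mathrm{poly}(k))$ queries. The deterministic query complexity is therefore $\tilde\Theta(n)$ for polylogarithmic $k$.

## 1 Introduction

Submodular function minimization contains minimum cuts and the min–max formula of matroid intersection as special cases. Grötschel, Lovász and Schrijver (1981) solved it in polynomial time. For integer functions bounded by $M$, Lee, Sidford and Wong (2015) reduced the number of value queries to $O(n^2\log(nM))$. Jiang (2023) obtained $O(n^2\log n)$ queries in exponential time, and Ene and Nguyen (2026) obtained $\tilde O(n^2)$ queries in strongly polynomial time. Throughout, $\tilde O$ hides powers of $\log n$.

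Fewer queries suffice when some minimizer has at most $k$ elements. Stochastic subgradient methods are then nearly linear in $n$, but polynomial in $M/\varepsilon$; see Chakrabarty et al. (2017) and Axelrod, Liu and Sidford (2020). Graur, Jiang and Sidford (2023) were the first to reach high accuracy with $\tilde O(n\,\mathrm{poly}(k))$ queries. To our knowledge theirs is still the best bound, and it leaves two questions open. First, the polynomial has degree about a dozen, so the bound beats the general algorithms only for very small $k$. Second, the algorithm is randomized. Their deterministic algorithm has low parallel depth, but its number of queries is not nearly linear.

This paper lowers the dependence on the sparsity to $k^2$, or $k^3$ for exact minimization of real-valued functions. It also shows that nearly linear query complexity does not require randomness. The second question is thus settled. For the first, we do not prove that the exponent $2$ is optimal.

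We follow the acceleration scheme that Gaillard and Wintenberger (2016) introduced for sparse stochastic optimization. They run exponential weights with a slow rate, keep the largest coordinates of the average, and restart around this sparse point with a smaller radius. Their radius shrinks because the risk is strongly convex. Submodular functions have no such curvature. Our radius bounds both the optimality gap and the marginal costs, and we shrink the latter by learning implications of the form "if $p$ is in the minimizer, then so is $q$".

Such implications go back to Iwata, Fleischer and Fujishige (2001). From Graur, Jiang and Sidford (2023) we take the reduced function of Section 2, exponential weights with sampled greedy vectors, and the idea of moving elements to the front of an ordering. The main new step is a local exploration that finds all the implications an element needs at one scale with $\tilde O(k^2)$ queries, from a single run of low accuracy. It uses soft cuts of a log-concave density, as Paes Leme, Podimata and Schneider (2022) do for contextual search. Its random growth recalls the local cut algorithms of Forster et al. (2020).

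Section 2 sets up the problem. Section 3 presents the acceleration procedure and its guarantee, and Section 4 gives the deterministic variant. The proofs are in the supplementary material.

## 2 Preliminaries

Let $f$ be a real submodular function on the subsets of a set of $n\ge2$ elements:
$$f(S)+f(S')\ge f(S\cup S')+f(S\cap S').$$
A query returns one value of $f$. We are given $1\le k\le n$ such that some minimizer $S^*$ has at most $k$ elements. Write $f^*=f(S^*)$ and $M=\max_S|f(S)-f(\emptyset)|$. For a vector $v$, write $v(S)=\sum_{q\in S}v_q$.

**States.** A state consists of a set $Z$ of accepted elements, a disjoint set of live elements, and a directed graph on the live elements. Its strongly connected components are called *items*, and $V$ is the set of items. A set of items is identified with its union when it is passed to $f$. Let $A_p\subseteq V$ be the set of items reachable from $p$, including $p$.

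The state is *sound* if:

- $Z\subseteq S^*$ and all elements of $S^*\setminus Z$ are live;
- no arc leaves $S^*$;
- every $A_p$ covers at most $k$ elements.

Then $S^*\setminus Z$ is the union of a set $U$ of at most $k$ items.

**The reduced function.** For $S\subseteq V$, let $S^\circ=\{p:A_p\subseteq S\}$. We call $S$ *closed* if $S^\circ=S$. With $f_Z(S)=f(Z\cup S)-f(Z)$, define
$$c_p=\big(f_Z(A_p)-f_Z(A_p\setminus\{p\})\big)_+,\qquad \varphi(S)=c(S^\circ)-f_Z(S^\circ),$$
$$F(S)=c(S)-\varphi(S)=f_Z(S^\circ)+c(S\setminus S^\circ).\tag{1}$$
Once $c$ is known, a value of $F$ or $\varphi$ costs one query. By Lemma 3, $\varphi$ is nondecreasing and supermodular, and $F$ is submodular with minimum $F^*=F(U)=f^*-f(Z)$.

Put $W=\varphi(V)$. A sound state *has radius $R$* if
$$c_p\le R\ \text{ for all }p\in V\qquad\text{and}\qquad F^*\ge-R.\tag{2}$$
In this case $W=c(V)-F(V)\le c(V)+R$. Since $F\ge-W$, every sound state has radius $c(V)+W$.

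**Orderings.** For an ordering $\pi$ of $V$, let $B_q^\pi$ be the set of predecessors of $q$. Write $\varphi(q\mid B)=\varphi(B\cup\{q\})-\varphi(B)$. The *loads*, the *greedy vector* (Edmonds, 1970) and the *slack* are
$$\ell_q^\pi=\varphi(q\mid B_q^\pi),\qquad g^\pi=c-\ell^\pi,\qquad h^\pi(S)=F(S)-g^\pi(S).$$
The loads are nonnegative and sum to $W$. Their prefix sums are values of $\varphi$, so bisection draws an item proportionally to its load with $O(\log n)$ queries. Telescoping gives
$$h^\pi(S)=\sum_{q\in S}\big[\ell^\pi_q-\varphi(q\mid S\cap B_q^\pi)\big].\tag{3}$$
Each term is nonnegative by supermodularity, and $h^\pi$ vanishes on the prefixes of $\pi$.

**Three known facts.**

1. The function $\hat F(x)=\int_0^1F(\{q:x_q>\theta\})\,d\theta$ is convex on $[0,1]^V$. It equals $\langle g^\pi,x\rangle$ when $\pi$ sorts $x$ in decreasing order (Lovász, 1983).
2. A submodular function on $m$ elements with values in an interval of length $B$ can be minimized within $\alpha$, deterministically, with $O(m^2\log(2+mB/\alpha))$ queries. One applies a cutting plane method to the extension above (Vaidya, 1996; Lee, Sidford and Wong, 2015).
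3. Every closed half-space containing the barycenter of a log-concave probability density has mass at least $1/e$ (Lovász and Vempala, 2007). We call *center* any point with this property for the constant $1/3$.

**Pruning.** Fix a confidence level $0<\delta<1$. In a state of radius $R>0$, put
$$\kappa=10^{-4},\qquad \zeta=\frac{\kappa R}{2k^2},\qquad \beta=\frac{\delta}{150n^3}.$$
For $P\subseteq N\subseteq V$, the operation $\mathrm{Prune}(P,N)$ returns a set $Y$ with $P\subseteq Y\subseteq N$ and
$$F(Y)+\zeta|Y|<\min_{P\subseteq I\subseteq N}\{F(I)+\zeta|I|\}+\zeta.\tag{4}$$
We only use it with $|N|=O(k)$. Since $-R\le F\le|N|R$ on the subsets of $N$, it costs $O(k^2\log(2k))$ queries by Fact 2.

## 3 Acceleration procedure for known sparsity

### 3.1 Exponential weights with a slow rate

The subroutine below reaches a fixed fraction of the radius. Its cost is quadratic in the inverse of this fraction, so it cannot give high accuracy by itself.

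> **Algorithm 1: exponential weights**
>
> **Parameters:** $\gamma=\kappa/(10k)$, $\eta=\gamma/(W+2R)$ and $T=\lceil3\log(n/\beta)/(\eta\gamma R)\rceil$.
>
> **Initialization:** $\omega_q=1/n$ for all $q\in V$.
>
> For $t=1,\dots,T$:
> - set $x_{t,q}=\omega_q/(1+\omega_q)$, and let $\pi_t$ sort $x_t$ in decreasing order;
> - draw the item $q$ with probability $\ell_q^{\pi_t}/(W+2R)$, and no item with the remaining probability;
> - multiply every $\omega_q$ by $e^{-\eta(c_q+6\gamma R)}$, and the weight of the drawn item by $e^\gamma$.
>
> Return the average $\bar x$ of the $x_t$ and the empirical law $\nu$ of the $\pi_t$.

In the analysis we write $y=\mathbb E_{\pi\sim\nu}\,g^\pi$ and $h=F-y$. The function $h$ is nonnegative and submodular.

Lemma 6 gives two guarantees. The $10k$ largest coordinates of $\bar x$ contain a set whose value is within $\kappa R$ of $F^*$. Moreover, once $F^*$ is close to zero, the unknown set $U$ has a small slack $h(U)$.

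### 3.2 Local exploration

Suppose that $c_p>R/2$. If $p\in U$, we want a small set containing $p$ on which $F$ is at most $R/4$.

Moving a set $A\subseteq U$ to the front of a random ordering displaces an average load $h(A)$, of which at most $h(U)$ lands outside $U$. The displaced load therefore points to new items of $U$. It may err with constant probability, however, and up to $k$ items are needed. So we keep all candidates in a set $N$, and let a log-concave density decide which of them to move.

We first need orderings on which the current candidates have slack. A *mark* is a tuple $(\pi,q,s,\theta)$ drawn as follows:

- $\pi$ has law $\nu$, and then $q$ has law $\ell^\pi/W$;
- $s$ is uniform on $(0,\ell^\pi_q)$, and $\theta$ is uniform on $(1/2,1)$.

A vector $x\in[0,1]^V$ *exposes* the mark if the set $A=\{x>\theta\}$ contains $q$ and $s>\varphi(q\mid A\cap B^\pi_q)$. This test needs two queries if $q\in A$, and none otherwise. A *pool* is a list of $\lceil8W/R\rceil$ independent marks.

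> **Algorithm 2: exploration from an item $p$**
>
> **Parameters:** $r=\kappa/(4n)$, $\lambda=1/(40\log(1/r))$, and $J=\lceil160k/\lambda\rceil$ independent pools.
>
> **Initialization:** $N=\{p\}$, and $w=1$ on $Q_N=\{z\in[0,1]^N:z_p=1\}$.
>
> For $j=1,\dots,J$:
> - let $x$ be a center of the normalized density $w$, extended by zero outside $N$;
> - if $x$ exposes no mark of pool $j$, go to the next round; otherwise let $\pi$ be the ordering of the first exposed mark;
> - let $\pi'$ list $\{x>1/2\}$ by decreasing $x$, followed by the other items in the order $\pi$;
> - set $v=\ell^\pi-\ell^{\pi'}$ and $a=\langle v,x\rangle$;
> - make a *cut*: multiply $w(z)$ by $\exp\big(-(\sum_{q\in N}v_qz_q/a)_+\big)$;
> - with probability $\lambda v(N)/(2a)$, add to $N$ an item $q\notin N$ drawn proportionally to $-v_q$, and extend $w$ as a constant in the new coordinate;
> - abandon the attempt if $|N|>650k$.
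>
> Return $N$.

Lemma 7 shows that these steps are well defined. The vector $v$ is computed only on $N$, and its other coordinates are reached by bisection.

### 3.3 The acceleration procedure

Each session moves the center $Z$ using the hard-thresholded average, and then lowers the large marginal costs.

> **Algorithm 3: restarted exponential weights**
>
> **Parameters:** $k$, $\varepsilon\ge0$ and $\delta$.
>
> **Initialization:** $Z=\emptyset$, all elements live, no arcs, and $R=c(V)+W$.
>
> While $R>\varepsilon$:
> 1. Run Algorithm 1. Let $N$ index the $10k$ largest coordinates of $\bar x$, or all of them if there are fewer. Move $\mathrm{Prune}(\emptyset,N)$ into $Z$, and update $V$, $c$ and $F$.
> 2. Run Algorithm 1 again. Call $p$ *active* if $c_p>R/2$. From each active item, make $\lceil\log_2(1/\beta)\rceil$ independent attempts of Algorithm 2. The $i$-th attempts of all items share their pools.
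> 3. For each active $p$, compute $\mathrm{Prune}(\{p\},N)$ for each returned set $N$. If some result has value $F\le R/3$, call it $Y_p$ and add arcs from $p$ to all of $Y_p$. Otherwise *reject* $p$.
> 4. Delete every item that reaches a rejected item or more than $k$ elements. Update $V$, $c$ and $F$, and set $R\leftarrow\min\{R/2,\ c(V)+W\}$.
>
> Return $Z$.

Put $L=\min\{k,\log(2+nM/\varepsilon)\}$, with $L=k$ when $\varepsilon=0$. The main theorem is proved in Appendix A.4.

**Theorem 1.** *With probability at least $1-\delta$, Algorithm 3 returns a set $Z\subseteq S^*$ with $f(Z)\le f^*+\varepsilon$ after*
$$O\big(nk^2L\log^3(n/\delta)\big)$$
*queries. In particular, it minimizes a real-valued $f$ exactly with $\tilde O(nk^3)$ queries, and an integer-valued $f$ exactly with $\tilde O(nk^2\log(2+M))$ queries.*

*Remark 3.1.* For polynomially bounded integer functions, the bound is subquadratic whenever $k\le n^{1/2-\Omega(1)}$. For real functions, it is subquadratic whenever $k\le n^{1/3-\Omega(1)}$.

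*Remark 3.2.* The case $k=n$ is the general problem. A bound $\tilde O(nk)$ would thus match the general algorithms cited in the introduction. We do not know whether it holds.

*Remark 3.3.* Finding a center needs no query. The average of polynomially many samples from $w$ is a center with high probability (Bertsimas and Vempala, 2004; Lovász and Vempala, 2007). The procedure can therefore be run in randomized polynomial time.

## 4 Deterministic minimization

Randomness enters only through Algorithms 1 and 2. At the price of a higher power of $k$, clipping replaces the sampling and a greedy rule replaces the exploration.

> **Algorithm 4: deterministic subroutines**
>
> **Parameters:** $\Lambda=4kR$, $\eta=\zeta/\Lambda^2$ and $T=\lceil(1+\log n)/(\eta\zeta)\rceil$.
>
> **Weights.** Let $\tilde g_q^\pi=c_q-\min\{\max\{\ell_q^\pi,\zeta\},\Lambda\}$. Proceed as in Algorithm 1, but draw nothing and multiply each $\omega_q$ by $\exp(-\eta(\tilde g_q^{\pi_t}+3\zeta))$.
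>
> **Exploration from $p$.** Start with $A=\{p\}$. While $F(A)>R/4$, $|A|<k$ and $A\ne V$:
> - for each $t$ and $q\notin A$, let $d_{t,q}$ be the increase in the load of $q$ when $A$ is moved to the front of $\pi_t$;
> - add to $A$ an item that maximizes
> $$s_q=\frac1T\sum_{t=1}^Td_{t,q}\,\mathbf 1\Big\{h^{\pi_t}(A)\le3kR,\ \ d_{t,q}>\frac R{16k}\Big\}.$$
>
> Return $N=A$.

**Theorem 2.** *Run Algorithm 3 with the subroutines of Algorithm 4 and one attempt per active item. The resulting algorithm is deterministic. It returns $Z\subseteq S^*$ with $f(Z)\le f^*+\varepsilon$ after $O(nk^9L\log^2n)$ queries. In particular, $O(nk^{10}\log^2n)$ queries suffice for exact minimization.*

The proof is in Appendix A.5.

*Remark 4.1.* A deterministic exact algorithm needs $n$ queries even for $k=1$, by a linear algebra argument in the spirit of Harvey (2008). Take $f(S)=u(S)$, where $u$ is positive with rationally independent entries. After fewer than $n$ queries, some nonzero rational vector $v$ has sum zero on every queried set. For a suitable $t$, the vector $u+tv$ has one negative entry and all others positive. The two modular functions give the same answers but have different unique minimizers, both of size at most one. So Theorem 2 is optimal up to logarithms for polylogarithmic $k$.

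---

# Supplementary material

## A Proofs

### A.1 Three structural lemmas

**Lemma 3.** *In a sound state, $\varphi$ is nondecreasing and supermodular, and $\varphi(\emptyset)=0$. The function $F$ is submodular, $F(S^\circ)\le F(S)$ for all $S$, and $\min F=F(U)=f^*-f(Z)$.*

*Proof.* Closed sets are stable under union and intersection, and $\varphi=c-f_Z$ is supermodular on them. If $I$ and $I\cup\{p\}$ are closed and $p\notin I$, then $A_p\setminus\{p\}\subseteq I$. Submodularity gives $f_Z(I\cup\{p\})-f_Z(I)\le c_p$. Two nested closed sets are joined by such steps, so $\varphi$ is nondecreasing on closed sets.

The map $S\mapsto S^\circ$ is monotone and takes closed values. It satisfies $(S\cap S')^\circ=S^\circ\cap S'^\circ$ and $(S\cup S')^\circ\supseteq S^\circ\cup S'^\circ$. Both properties of $\varphi$ therefore extend to all sets. The claims on $F$ follow from (1), since $c\ge0$ and $U$ is closed. ∎

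**Lemma 4.** *Let $Y=\mathrm{Prune}(P,N)$. Then $F(Y)<F(I)$ whenever $P\subseteq I\subsetneq Y$. If $P\subseteq U$, then*
$$Y\subseteq U\qquad\text{and}\qquad F(Y)\le\min_{P\subseteq I\subseteq N}F(I)+2k\zeta.$$

*Proof.* The first claim follows from (4) and $|I|+1\le|Y|$. For every $I$, submodularity and the optimality of $U$ give
$$F(I\cap U)\le F(I)+F(U)-F(I\cup U)\le F(I).$$
Taking $I=Y$ and using the first claim shows that $Y\subseteq U$. Comparing $Y$ with $I\cap U$ in (4) gives $F(Y)\le F(I)+(k+1)\zeta$. ∎

**Lemma 5.** *Let $\pi'$ list a set $H$ first, and then $V\setminus H$ in the order $\pi$. Put $v=\ell^\pi-\ell^{\pi'}$.*

1. *We have $v(V)=0$, $\|v\|_1\le2W$, and $v_q\le0$ for $q\notin H$.*
2. *For all $S$ we have $v(S)\le h^\pi(S)$, with equality on the prefixes of $\pi'$.*
3. *For $N\supseteq H$, both load vectors can be computed on $N$ with $O(|N|)$ queries. After that, $v(P\setminus N)$ costs two queries for any prefix $P$ of $\pi$.*

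*Proof.* Both load vectors are nonnegative with sum $W$. An item outside $H$ only gains predecessors, so its load does not decrease. The second claim follows from $v(S)=h^\pi(S)-h^{\pi'}(S)$. For the third, $P\cup H$ is a prefix of $\pi'$, so
$$v(P\setminus N)=\varphi(P)-\ell^\pi(P\cap N)-\varphi(P\cup H)+\ell^{\pi'}\big((P\cup H)\cap N\big).\qquad∎$$

### A.2 The slow rate

**Lemma 6.** *In a state of radius $R$, Algorithm 1 makes $O\big(k^2\log^2(n/\delta)(1+c(V)/R)\big)$ queries. With probability at least $1-(n+1)\beta$:*

*(a) the $10k$ largest coordinates of $\bar x$ contain a set $X$ with $F(X)\le F^*+\kappa R$;*

*(b) $y(S)\ge2(F^*-\kappa R)$ for every $S$ with $|S|\le k$.*

*Proof.* Each round costs $O(\log n)$ queries, and $W\le c(V)+R$. This gives the query bound.

**Step 1. Upper bound on the total weight.** Let
$$\Psi=\prod_q(1+\omega_q)=\sum_{S\subseteq V}\prod_{q\in S}\omega_q .$$
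Initially $\Psi\le e$. Fix a round, drop its index, and put $b_q=\eta(c_q+6\gamma R)\le\gamma$. We have
$$1-x_q+x_qe^{\gamma-b_q}\le(1-x_q+x_qe^{-b_q})(1-x_q+x_qe^\gamma),$$
because the difference is $x_q(1-x_q)(e^\gamma-1)(1-e^{-b_q})\ge0$.

We use $1-e^{-b}\ge(1-\gamma)b$ for $0\le b\le\gamma$, and $e^\gamma-1\le(1+\gamma)\gamma$. The conditional expectation of $\Psi_{\rm new}/\Psi$ is then at most
$$\exp\Big(-(1-\gamma)\eta\big(\langle c,x\rangle+6\gamma R\|x\|_1\big)+(1+\gamma)\eta\langle\ell^\pi,x\rangle\Big).$$
Now $\langle\ell^\pi,x\rangle=\langle c,x\rangle-\hat F(x)$, $\langle c,x\rangle\le R\|x\|_1$ and $\hat F(x)\ge-R$. The exponent is therefore at most $-\eta(\hat F(x)+\gamma R\|x\|_1-\gamma R)$.

Put $D=\hat F(\bar x)+\gamma R\|\bar x\|_1$. By Lemma 8 and convexity, with probability at least $1-\beta$ the final weight satisfies
$$\log\Psi\le1+\log(1/\beta)-\eta T(D-\gamma R).\tag{5}$$

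**Step 2. Lower bound for sparse sets.** Let $n_q$ be the number of times $q$ is drawn. In each round, the conditional expectation of $e^{-\gamma\mathbf 1\{q\text{ drawn}\}}$ is at most $e^{-(1-\gamma)\eta\ell_q^\pi}$. By Lemma 8, with probability at least $1-n\beta$, every $q$ satisfies
$$\gamma n_q\ge(1-\gamma)\eta T(c_q-y_q)-\log(1/\beta).$$
For $|S|\le k$, it follows that
$$\log\Psi\ge\sum_{q\in S}\log\omega_q\ge-k\log(n/\beta)-\eta T\big((1-\gamma)y(S)+7k\gamma R\big).$$
Together with (5) and the choice of $T$, this gives
$$D\le(1-\gamma)y(S)+9k\gamma R.\tag{6}$$

**Step 3. Hard thresholding.** Take $S=U$ in (6). Since $y(U)\le F^*$ and $F^*\ge-R$, we get $D\le F^*+\kappa R$. The number $D$ is the average of $F(X)+\gamma R|X|$ over the level sets $X$ of $\bar x$. Hence some level set satisfies
$$F(X)+\gamma R|X|\le F^*+\kappa R.$$
Its size is at most $\kappa/\gamma=10k$, which proves (a). Claim (b) follows from (6) and $D\ge F^*$. ∎

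### A.3 The exploration

**Lemma 7.** *Consider a state of radius $R$ and a law $\nu$ such that*
$$y(S)\ge-6\kappa R\qquad\text{whenever }|S|\le k.\tag{7}$$
*Let $p\in U$. With probability at least $1/2$, Algorithm 2 returns a set $N$ that contains a set $I\ni p$ with $F(I)\le R/4$.*

*Proof.* Since $F^*\le0$, condition (7) gives $h(U)\le6\kappa R$. Until the last step we ignore the limit on $|N|$.

**Step 1. It suffices to find a set with small slack.** Call $N$ *good* if it contains a set $A\ni p$ with $h(A)<R/8$. In that case put $I=A\cap U$. As $h$ is nonnegative and submodular, $h(I)\le h(A)+h(U)$. Therefore
$$F(I)=h(I)+y(U)-y(U\setminus I)\le h(A)+F(U)+6\kappa R\le R/4.$$
If $W=0$, then $h=0$ and $\{p\}$ is already good. We may thus assume $W>0$.

**Step 2. One round.** For the current center $x$, put
$$a_0(\pi)=2\int_{1/2}^1h^\pi(\{x>\theta\})\,d\theta,\qquad \bar a=\mathbb E_\nu\,a_0.$$
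By (3), a mark with ordering $\pi$ is exposed with probability $a_0(\pi)/W$. Given that a cut is made, its ordering therefore has law $\nu(\pi)a_0(\pi)/\bar a$.

Apply Lemma 5 with $H=\{x>1/2\}$. For $\theta\ge1/2$, the set $\{x>\theta\}$ is a prefix of $\pi'$, so $v$ and $h^\pi$ agree on it. For $0\le\theta<1/2$, this set lies between $H$ and $N$, so $v(\{x>\theta\})\ge v(N)\ge0$. Integrating over $\theta$ gives
$$a\ge\frac{a_0(\pi)+v(N)}2>0.\tag{8}$$
The round is thus well defined, whether or not $p\in U$. It adds an item with probability at most $\lambda$. Given the ordering, it adds an item of $U$ with probability $\lambda o/(2a)$, where $o=-v(U\setminus N)\ge0$.

Suppose now that $N$ is not good. Every level set with $\theta<1$ contains $p$, so $\bar a\ge R/8$. A cut is then made with probability at least $1-1/e\ge1/2$. By (8) and the law of the ordering,
$$\mathbb E\Big[\frac{h^\pi(U)+\kappa R}a\ \Big|\ \text{past, cut}\Big]\le\frac{2\,(h(U)+\kappa R)}{\bar a}\le112\kappa\le\frac1{40}.\tag{9}$$

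**Step 3. Two bounds on the total mass.** The function $w$ stays log-concave. Its integral over $Q_N$ is initially $1$, with the convention that a point has volume $1$, and adding a coordinate does not change it. A cut never increases $w$. It multiplies $w$ by at most $1/e$ on the half-space $\{\sum_{q\in N}v_qz_q\ge a\}$, which contains the center. So each cut multiplies the integral by at most $1-(1-1/e)/3\le e^{-1/5}$.

For the lower bound, consider the points of $Q_N$ within $r$ of $\mathbf 1_U$ in every coordinate. Since $p\in U$, they form a box of volume $r^{|N|-1}$. Take such a point $z$, and an earlier cut made when the candidate set was $N'$. By Lemma 5 and $W\le2nR$,
$$\sum_{q\in N'}v_qz_q\le v(U)-v(U\setminus N')+2rW\le h^\pi(U)+o+\kappa R.$$
The right side is nonnegative. Comparing the two bounds after $K$ cuts gives
$$\frac K5\le(|N|-1)\log\frac1r+\sum_{\rm cuts}\frac{h^\pi(U)+\kappa R}a+\sum_{\rm cuts}\frac oa.\tag{10}$$

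**Step 4. Conclusion.** Let $\tau\le J$ be the number of rounds that begin with $N$ not good. Since $N$ only grows, $\tau$ is a stopping time. We take expectations in (10) at time $\tau$.

- The left side has expectation at least $\mathbb E\tau/10$.
- The first term has expectation at most $\lambda\log(1/r)\,\mathbb E\tau=\mathbb E\tau/40$.
- The second has expectation at most $\mathbb E\tau/40$, by (9).
- The expectation of the third is $2/\lambda$ times the expected number of added items of $U$, hence at most $2k/\lambda$.

Thus $\mathbb E\tau\le40k/\lambda\le J/4$. By Markov's inequality, the final set is good with probability at least $3/4$.

Finally, the expected number of added items is at most $\lambda J\le161k$. The limit $650k$ is therefore exceeded with probability at most $1/4$. ∎

### A.4 Proof of Theorem 1

Call a session *successful* if the following two conditions hold.

- **(C1)** After line 1, $F^*\ge-R/10$.
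- **(C2)** For each active $p\in U$, some returned set $N$ contains a set $I\ni p$ with $F(I)\le R/4$.

**Step 1. A successful session halves the radius.** Suppose the session starts in a state of radius $R$. By Lemma 4, the set $Y$ accepted in line 1 lies in $U$. It is closed, because $F(Y^\circ)\le F(Y)$ while all proper subsets of $Y$ have larger values. Accepting it keeps the state sound and leaves the other items intact. By submodularity, no $c_p$ increases. In the rest of this step, $F$ is the function obtained after line 1.

If $p\in U$ is active, then (C2) and Lemma 4 show that $p$ is not rejected and that $Y_p\subseteq U$. So no new arc leaves $S^*$, and line 4 deletes no item of $U$. The new state is sound, and its gap is at most $R/10$.

It remains to bound the new costs. First, every $Y_p$ is closed for the old arcs. Indeed, $p\notin Y_p^\circ$ would give
$$F(Y_p)\ge F^*+c_p>R/2-R/10>R/3.$$
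So $p\in Y_p^\circ$, and Lemmas 3 and 4 force $Y_p=Y_p^\circ$.

Let $p$ be a surviving active item, and let $A'_p$ be its new reachable set. This set is obtained from $X=Y_p$ by repeatedly replacing $X$ with $X\cup Y_q$, for active items $q\in X$. Since $q\in X\cap Y_q$, Lemma 4 gives
$$F(X\cup Y_q)\le F(X)+F(Y_q)-F(X\cap Y_q)\le F(X).$$
Hence $f_Z(A'_p)=F(A'_p)\le R/3$. As $f_Z\ge F^*$, the new item containing $p$ has cost at most $R/3+R/10<R/2$.

Now take a new item that contains no active item. It is a single old item, because a cycle through several old items uses a new arc, whose tail is active. Its reachable set has only grown, so its cost is still at most $R/2$.

The new state therefore has radius $R/2$. It also has radius $c(V)+W$, which justifies the update of $R$. By induction, while the sessions are successful, we have $Z\subseteq S^*$ and $f(Z)-f^*\le R$.

**Step 2. Summing over the sessions.** Let $\rho_i$ be the value of $c(V)/R$ at the start of session $i$. We show that, while the sessions are successful,
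$$\sum_i(1+\rho_i)=O(nL),\quad\text{and there are at most }25nk\text{ sessions}.\tag{11}$$

The initial radius is $2c(V)-F(V)\le(2n+1)M$, and $\rho_i\le n$. This gives the bound $O(n\log(2+nM/\varepsilon))$.

For the other bound, fix a live element and let $p$ be its item. The cost $c_p$ is determined by the two sets of elements $p$ and $Z\cup A_p$. Both sets only grow, and their sizes are at most $k$ and $2k$. The life of the element thus splits into at most $3k$ periods of constant cost. In each period the ratios $c_p/R$ sum to at most $2$, since $c_p\le R$ and $R$ at least halves at every session. Therefore $\sum_i\rho_i\le6nk$.

At the start of any session, $R\le c(V)+W\le2c(V)-F^*$. So either $\rho_i\ge1/4$ or $F^*<-R/2$. The first case occurs at most $24nk$ times. In the second case $Z\ne S^*$, and (C1) forces $Z$ to grow, so it occurs at most $k$ times. This proves (11).

We recompute a cost only when one of its two defining sets changes. This takes $O(nL)$ queries in total.

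**Step 3. Probability of success.** By Lemma 6(a) and Lemma 4, after line 1 we have
$$F^*\ge-\kappa R-2k\zeta\ge-2\kappa R.$$
This gives (C1). Lemma 6(b), applied to the second run, then gives (7). By Lemma 7, all the attempts from a given active $p\in U$ fail with probability at most $\beta$. A union bound gives (C2); sharing the pools between items does not affect it.

Let $G=\lceil\log_2(1/\beta)\rceil$ be the number of attempts. By (7), each item has average load $c_q-y_q\le2R$, so it carries at most $17$ marks per pool in expectation. By the Chernoff bound, with probability at least $1-n\beta$, no item carries more than $34JG$ marks in the session.

The probability that one of these events fails in a given session is at most $6n\beta$. By (11), the total failure probability is at most $150n^3\beta=\delta$.

**Step 4. Number of queries.** Recall that $J=O(k\log n)$. Drawing the pools of session $i$ costs $O(JG(1+\rho_i)\log n)$ queries. There are at most $2\rho_i$ active items. For each of them:

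- the attempts involve $O(kG)$ items, so the exposure tests cost $O(kJG^2)$ queries;
- by Lemma 5, the cuts and the additions cost $O(G(Jk+k\log n))$ queries;
- pruning costs $O(Gk^2\log(2k))$ queries.

Adding the two runs of Algorithm 1 and the pruning in line 1, the session costs $O(k^2\log^3(n/\delta)(1+\rho_i))$ queries. The theorem follows from (11). For integer-valued $f$, take $\varepsilon=1/2$. ∎

### A.5 Proof of Theorem 2

Steps 1 and 2 of Appendix A.4 use only (C1) and (C2). It suffices to show that every session is successful and costs $O(k^9\log^2n\,(1+\rho_i))$ queries.

**Step 1. The clipped weights.** Let $\tilde y$ be the average of the vectors $\tilde g^{\pi_t}$. We have $|\tilde g^\pi_q+3\zeta|\le\Lambda$ and $\tilde g^\pi_q\ge g^\pi_q-\zeta$. Since $e^u\le1+u+u^2$ for $|u|\le1$, one round increases $\log\Psi$ by at most
$$-\eta\langle\tilde g^\pi+3\zeta\mathbf 1,x\rangle+\eta^2\Lambda^2\|x\|_1\le-\eta\big(\hat F(x)+\zeta\|x\|_1\big).$$
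For $|S|\le k$, the final weight satisfies $\log\Psi\ge-k\log n-\eta T(\tilde y(S)+3k\zeta)$. By convexity and the choice of $T$,
$$\hat F(\bar x)+\zeta\|\bar x\|_1\le\tilde y(S)+4k\zeta.\tag{12}$$

Put $e_t=F^*-\tilde g^{\pi_t}(U)$. If no load on $U$ exceeds $\Lambda$, then $e_t\ge h^{\pi_t}(U)\ge0$. Otherwise $\tilde g^{\pi_t}(U)\le kR-\Lambda$, so $e_t\ge2kR$. In particular, $\tilde y(U)\le F^*$.

Take $S=U$ in (12). As in Lemma 6, some level set of $\bar x$ has at most $4k$ items and value at most $F^*+4k\zeta$. By Lemma 4, $F^*\ge-6k\zeta$ after line 1, which gives (C1).

Put $\Delta=10k\zeta=R/(2000k)$. For the second run, (12) yields
$$\tilde y(S)\ge-\Delta\ \text{ for }|S|\le k,\qquad \frac1T\sum_te_t\le\Delta.\tag{13}$$

**Step 2. The greedy exploration stays in $U$.** Suppose $A\subseteq U$ and $F(A)>R/4$. Call $t$ *typical* if $e_t\le kR$. By (13), the fraction of atypical rounds is at most $\Delta/(kR)$. For typical $t$, no load on $U$ exceeds $\Lambda$, so
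$$h^{\pi_t}(U)\le e_t,\qquad h^{\pi_t}(A)\le F(A)-\tilde g^{\pi_t}(A)\le h^{\pi_t}(A)+k\zeta.$$
For every $t$, the bounds $F(A)\le c(A)$ and $\tilde g^{\pi_t}\le c$ give
$$F(A)-\tilde g^{\pi_t}(A)=F(A)+\tilde g^{\pi_t}(U\setminus A)+e_t-F^*\le2kR+e_t.$$
This is at most $3kR$ for typical $t$, and at most $3e_t$ otherwise. By the same identity and (13), its average over all $t$ is at least $F(A)-\Delta$. Therefore
$$\frac1T\sum_{t\text{ typical}}h^{\pi_t}(A)\ge F(A)-4\Delta-k\zeta\ge\frac R4-5\Delta.$$

By Lemma 5, the $d_{t,q}$ are nonnegative and sum to $h^{\pi_t}(A)$. Their sum outside $U$ is at most $h^{\pi_t}(U)$. Typical rounds pass the test $h^{\pi_t}(A)\le3kR$, so
$$\sum_{q\in U\setminus A}s_q\ge\frac R4-6\Delta-k\cdot\frac R{16k}\ge\frac R8.$$
Some item of $U\setminus A$ thus has score at least $R/(8k)$. On the other hand, every $q\notin U$ has
$$s_q\le\Delta+3kR\cdot\frac\Delta{kR}=\frac R{500k}.$$
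The added item therefore lies in $U$. Since $F(U)\le0$, an exploration from $p\in U$ stops with $F(A)\le R/4$. This is (C2).

**Step 3. Number of queries.** Consider a nonnegative sequence with sum $B$ whose prefix sums cost $O(1)$ queries each. Its entries larger than $\alpha$ can be listed with $O((1+B/\alpha)\log n)$ queries, by bisecting only the intervals whose sum exceeds $\alpha$.

A clipped vector therefore costs $O(k^2(1+\rho_i)\log n)$ queries. By Lemma 5, the contribution of one ordering to all the scores costs $O(k^2\log n)$ queries. There are $T=O(k^6\log n)$ orderings, at most $k$ additions per active item, and at most $2\rho_i$ active items. The session costs $O(k^9\log^2n\,(1+\rho_i))$ queries, and (11) completes the proof. ∎

## B A martingale inequality

**Lemma 8.** *Let $\xi_1,\dots,\xi_T$ be positive adapted random variables, and let $m_1,\dots,m_T$ be predictable. If $\mathbb E_{t-1}\xi_t\le e^{-m_t}$ for all $t$, then with probability at least $1-\beta$,*
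$$\sum_{t=1}^T(\log\xi_t+m_t)\le\log(1/\beta).$$

*Proof.* The products $\prod_{s\le t}\xi_se^{m_s}$ form a nonnegative supermartingale that starts at $1$. Apply Markov's inequality at time $T$. ∎
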